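\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Add}{\operatorname{\mathsf{Add}}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\Fac}{\mathsf{Fac}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Cogen}{\mathsf{Cogen}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
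\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gl}{\operatorname{gldim}}
\newcommand{\fin}{\operatorname{findim}}
\newcommand{\gdom}[1]{{#1}\operatorname{-domdim}}
\newcommand{\kD}{\mathrm{D}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm b}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\tA}{\widetilde{A}}

\begin{document}
\title[Tilting modules and relative dominant dimension]{Tilting modules and dominant dimension with respect to self-orthogonal modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adachi and Tsukamoto used tilting modules to characterize dominant dimension with respect to an injective module of projective dimension at most one. We extend their characterization to every self-orthogonal module of finite projective dimension by allowing infinitely generated tilting modules. We give conditions for these modules to be finitely generated, and deduce a characterization of relative Auslander--Gorenstein pairs. We also prove that finitely generated tilting modules do not suffice, already for injective modules of projective dimension two, and even if the relative dominant dimension is infinite.
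\end{abstract}
\maketitle

\section{Introduction}
The dominant dimension of an artin algebra $A$ can be read off from its tilting modules. This was discovered by Crawley-Boevey--Sauter \cite{CBS} and developed by Nguyen--Reiten--Todorov--Zhu \cite{NRTZ} and Pressland--Sauter \cite{PS}. Adachi--Tsukamoto gave a relative version. Let $\Fac_d(I)$ consist of the modules $Y$ with an exact sequence $I_{d-1}\to\cdots\to I_0\to Y\to0$, where $I_j\in\add I$, and define $\Sub^m(I)$ dually. Our $n$ is their $n+1$.

\begin{theorem}[{\cite[Theorem 3.10]{AT}}]\label{thm-AT}
Let $I$ be an injective module with $\pd I\le1$. Then $A\in\Sub^n(I)$ if and only if for each, or equivalently for some, $0\le d\le\min\{\id A,n\}$ there is a unique basic tilting module of projective dimension $d$ in $\Fac_d(I)\cap\Sub^{n-d}(I)$.
\end{theorem}

The closest later work is that of Cruz--Psaroudakis \cite{CP}. They replace $I$ by a self-orthogonal module $Q$. They also replace $\Fac_d$ and $\Sub^m$ by classes, here called $\Gen_d(Q)$ and $\Cogen^m(Q)$, whose defining sequences stay exact under $\Hom_A(Q,-)$ and $\Hom_A(-,Q)$ respectively. One writes $\gdom{Q}A\ge n$ if $A\in\Cogen^n(Q)$. They extend Theorem \ref{thm-AT} to self-orthogonal $Q$ with $\pd Q\le1$. When both $\pd Q$ and $\id Q$ exceed one, they characterize the condition $\gl A\le n\le\gdom{Q}A$, assuming $\pd Q\le d\le n-\id Q$.

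Our main result has no hypothesis on $A$, $d$ or $\id Q$, and no bound on $\pd Q$. Its tilting modules need not be finitely generated.

\begin{theorem}[Theorem \ref{main}]\label{intro-main}
Let $Q$ be a finitely generated self-orthogonal module of finite projective dimension. The following are equivalent.
\begin{itemize}
\item[(1)] $\gdom{Q}A\ge n$.
\item[(2)] For each $0\le d\le n$ there is a tilting module $\bT^d$ in $\Gen_d(Q)\cap\Cogen^{n-d}(Q)$ with $Q\in\Add\bT^d$ and $(\bT^d)^\perp=\Gen_d(Q)\cap Q^\perp$.
\item[(3)] For some $0\le d\le n$ there is a tilting module $T$ in $\Gen_d(Q)\cap\Cogen^{n-d}(Q)$ with $\Ext_A^{>0}(T,Q)=0$.
\end{itemize}
\end{theorem}

The module $\bT^d$ is unique up to equivalence. Condition (2) forces $\pd Q<\infty$, so this hypothesis is necessary. The $\Ext$-condition in (3) is vacuous for injective $Q$. Our use of infinitely generated modules follows Angeleri H\"ugel--Coelho \cite{AC01,AC02}, who used them to complete partial tilting modules.

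We next ask when the finitely generated form of the theorem holds.

\begin{theorem}[Theorem \ref{thm-fg}]
Assume the conditions of Theorem \ref{intro-main}. If $\pd Q\le1$, or if the finitistic dimension of $A$ is at most $n$, then every $\bT^d$ can be chosen finitely generated. In that case, for $d\ge\pd Q$, it is up to equivalence the only module as in \textup{(3)} of projective dimension at most $d$.
\end{theorem}

This recovers Theorem \ref{thm-AT}. It also yields the characterization of relative Auslander--Gorenstein pairs from \cite{CP} without assuming that $\pd Q\le1$, $\id Q\le1$ or $\gl A<\infty$ (Corollary \ref{cor-AG}).

One would like Theorem \ref{intro-main} to hold with finitely generated modules in general, at least when $Q$ is injective. This fails in the first case not covered by Theorem \ref{thm-AT}.

\begin{theorem}[Theorems \ref{thm-finite} and \ref{thm-infinite}]\label{intro-counter}
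\leavevmode
\begin{itemize}
\item[(1)] Over any field and for any $n\ge2$, there are a finite dimensional algebra $A$ and an injective module $I$ with $\pd I=2$ and $\gdom{I}A\ge n$ such that $\Gen_d(I)\cap\Cogen^{n-d}(I)$ contains no finitely generated tilting module for any $2\le d\le n$.
\item[(2)] There are a finite dimensional algebra $A$ and an injective module $I$ with $\pd I=2$ and $\gdom{I}A=\infty$ such that $I$ is not a direct summand of any finitely generated tilting module.
\end{itemize}
\end{theorem}

Part (1) is elementary. Part (2) takes as input the recent counterexample to Tachikawa's second conjecture \cite{O} and an example of Liu--Zhou \cite{LZ}. Nothing else in the paper depends on these two preprints.

\subsection*{Notation}
We fix an artin algebra $A$, its Matlis duality $\kD$, and an integer $n\ge1$. We write $\Mod A$ for the category of all right modules and $\mod A$ for the finitely generated ones. The class $\Add M$ consists of the summands of direct sums of copies of $M$; finite sums give $\add M$. We put $M^\perp=\{Y\in\Mod A\mid\Ext_A^{>0}(M,Y)=0\}$ and define ${}^\perp M$ dually. The finitistic dimension $\fin A$ is the supremum of the finite projective dimensions in $\mod A$. Paths are composed from left to right.

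\section{Dominant dimension with respect to self-orthogonal modules}
This section describes the classes in Theorem \ref{intro-main} as $\Ext$-orthogonal classes.

In Sections 2--4, $Q\in\mod A$ is \emph{self-orthogonal}, that is, $Q\in Q^\perp$. The symbols $Q',Q'',Q_i$ denote modules in $\Add Q$. Since $Q$ has finite length over its endomorphism ring, $\Add Q$ is also the class of summands of products of copies of $Q$ \cite{KS}. Hence every module has left and right $\Add Q$-approximations. Moreover $\Add Q\subseteq Q^\perp\cap{}^\perp Q$, and ${}^\perp Q\subseteq{}^\perp Q'$ for all $Q'$.

\begin{definition}[cf.\ {\cite[Definition 2.1]{CP}}]
Put $\Gen_0(Q)=\Cogen^0(Q)=\Mod A$.
\begin{itemize}
\item[(1)] $Y\in\Gen_{d+1}(Q)$ if there is an exact sequence $0\to Y'\to Q'\to Y\to0$ with $Y'\in\Gen_d(Q)$ which stays exact under $\Hom_A(Q,-)$.
\item[(2)] $X\in\Cogen^{m+1}(Q)$ if there is an exact sequence $0\to X\to Q'\to X'\to0$ with $X'\in\Cogen^m(Q)$ which stays exact under $\Hom_A(-,Q)$.
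\end{itemize}
We write $\gdom{Q}A\ge n$ if $A\in\Cogen^n(Q)$, and we abbreviate
\[
\cG_d=\Gen_d(Q)\cap Q^\perp,\qquad \cC^m=\Cogen^m(Q)\cap{}^\perp Q.
\]
\end{definition}

These classes are closed under direct sums and decrease as the index grows. By the long exact sequence, $Y\in\cG_{d+1}$ if and only if there is an exact sequence $0\to Y'\to Q'\to Y\to0$ with $Y'\in\cG_d$. The dual statement holds for $\cC^{m+1}$.

We use two forms of dimension shifting. First, let $0\to X\to Q'\to X'\to0$ and $0\to Y'\to Q''\to Y\to0$ be exact, with $X'\in{}^\perp Q$ and $Y'\in Q^\perp$. Then
\begin{equation}\label{shift}
\Ext^j_A(X',Y)\cong\Ext_A^{j+1}(X',Y')\cong\Ext^j_A(X,Y')\qquad(j\ge1).
\end{equation}
Secondly,
\begin{equation}\label{shift2}
X\in{}^\perp Q\ \text{ and }\ \pd X\le d\quad\Longrightarrow\quad\Gen_d(Q)\subseteq X^\perp.
\end{equation}
Thus $\Gen_d(Q)=\cG_d$ for $d\ge\pd Q$. Dually, $\Cogen^m(Q)=\cC^m$ for $m\ge\id Q$.

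The next lemma is a truncated form of \cite[Proposition 5.1]{AR}. Its dual holds for $\cG_d$.

\begin{lemma}\label{lem-closure}
\begin{itemize}
\item[(1)] Let $0\to X\to T\to X'\to0$ be exact with $T\in\cC^{m+1}$ and $X'\in\cC^m$. Then $X\in\cC^{m+1}$.
\item[(2)] $\cC^m$ is closed under extensions and direct summands.
\end{itemize}
\end{lemma}
\begin{proof}
Closure under extensions follows from the horseshoe lemma by induction on $m$, since $\Ext^1_A(\cC^m,\Add Q)=0$. For (1), take an exact sequence $0\to T\to Q'\to T'\to0$ with $T'\in\cC^m$. Then $Q'/X$ is an extension of $T'$ by $X'$. So it lies in $\cC^m$, and $X\in\cC^{m+1}$. Finally, $\cC^0$ is closed under summands. If $X\oplus X'\in\cC^{m+1}$, then $X'\in\cC^m$ by induction, and (1) gives $X\in\cC^{m+1}$.
\end{proof}

\begin{notation}
Put $A^0=A$. Let $f^i\colon A^i\to Q^i$ be a minimal left $\add Q$-approximation and let $A^{i+1}$ be its cokernel.
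\end{notation}

A minimal approximation is a direct summand of any other approximation. So by Lemma \ref{lem-closure}(2) and its dual, the sequences defining a finitely generated module in $\cC^m$ or $\cG_d$ can be chosen in $\mod A$. In particular, $\gdom{Q}A\ge n$ if and only if $f^0,\dots,f^{n-1}$ are injective. In that case $A^i\in\cC^{n-i}$ for $i\le n$.

\begin{proposition}\label{prop-perp}
Assume $\gdom{Q}A\ge n$.
\begin{itemize}
\item[(1)] $\cG_d=(Q\oplus A^d)^\perp$ for $0\le d\le n$.
\item[(2)] There are exact sequences $0\to K_{i+1}\to Q_i\to K_i\to0$ $(0\le i<n)$ with $K_0=\kD A$ and $K_i\in\cG_{n-i}$ for $0\le i\le n$. Moreover $\cC^m={}^\perp(Q\oplus K_m)$ for $0\le m\le n$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) We use induction on $d$, the case $d=0$ being trivial. For $d\ge1$ and $Y\in Q^\perp$, the group $\Ext_A^d(A^d,Y)\cong\Ext^1_A(A^1,Y)$ is the cokernel of $\Hom_A(Q^0,Y)\to\Hom_A(A,Y)$. If it vanishes, then $Y$ is generated by $Q$. So both classes consist of modules in $Q^\perp$ generated by $Q$.

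Let $Y$ be such a module, and let $Y'$ be the kernel of any right $\Add Q$-approximation of $Y$. Then $Y'\in Q^\perp$. By \eqref{shift}, $Y\in(A^d)^\perp$ if and only if $Y'\in(A^{d-1})^\perp$. By induction, the latter means $Y'\in\cG_{d-1}$.

(2) The injective module $\kD A$ lies in $(Q\oplus A^n)^\perp=\cG_n$, which gives the sequences. Let $m\ge1$ and $X\in{}^\perp Q$. If $\Ext^m_A(X,K_m)\cong\Ext_A^1(X,K_1)$ vanishes, then every map $X\to\kD A$ lifts to $Q_0$. Hence $X$ embeds in a product of copies of $Q_0$, which lies in $\Add Q$. Now argue as in (1), using the cokernel of a left $\Add Q$-approximation of $X$.
\end{proof}

The passage from $A\in\cC^n$ to $\kD A\in\cG_n$ is the known symmetry of the faithful dimension \cite{BS}.

\begin{lemma}\label{lem-factor}
Assume that $f^0,\dots,f^{i-1}$ are injective, and let $Y\in\Gen_{i+1}(Q)$. Then every map $h\colon A^i\to Y$ factors through a module in $\Add Q$, and hence through $f^i$.
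\end{lemma}
\begin{proof}
Take a defining sequence $0\to Y'\to Q'\to Y\to0$. We show by induction on $i$ that $h$ lifts to $Q'$. This is clear for $i=0$. For $i\ge1$, the composite $Q^{i-1}\to A^i\to Y$ lifts to a map $g\colon Q^{i-1}\to Q'$, which restricts to a map $A^{i-1}\to Y'$. By induction, this restriction extends to some $g'\colon Q^{i-1}\to Y'$. Then $g-g'$ vanishes on $A^{i-1}$ and induces a lift of $h$.
\end{proof}

\section{Tilting modules and dominant dimension}
We first fix the notion of tilting module and list the known facts we need.

\begin{definition}[\cite{AC01}]
A module $T\in\Mod A$ is \emph{tilting} if
\begin{itemize}
\item[(T1)] $\pd T<\infty$;
\item[(T2)] $\Add T\subseteq T^\perp$;
\item[(T3)] there is an exact sequence $0\to A\to T^0\to\cdots\to T^s\to0$ with $T^i\in\Add T$.
\end{itemize}
Tilting modules $T$ and $T'$ are \emph{equivalent} if $T^\perp=T'^\perp$.
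\end{definition}

For finitely generated modules this is the usual notion, and equivalence means $\add T=\add T'$.

\begin{proposition}\label{prop-known}
\begin{itemize}
\item[(1)] \textup{(\cite{AC01})} Let $T$ be tilting. Then $T^\perp\cap{}^\perp(T^\perp)=\Add T$, and each module in $T^\perp$ has a resolution by modules in $\Add T$. Consequently, if $\pd M<\infty$ and $\Add T\subseteq M^\perp$, then $T^\perp\subseteq M^\perp$.
\item[(2)] \textup{(\cite[Theorem 4.1]{AC01}, \cite{ET})} If $M\in\mod A$ and $\pd M<\infty$, then $M^\perp=T^\perp$ for some tilting module $T$.
\item[(3)] \textup{(\cite{H})} A self-orthogonal module in $\mod A$ of finite projective dimension is tilting if and only if it generates $\Kb(\proj A)$ as a thick subcategory.
\end{itemize}
\end{proposition}

Note that $M^\perp$ determines $\pd M$, because $\pd M\le s$ if and only if $M^\perp$ contains all $s$-th cosyzygies. Here is our main result.

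\begin{theorem}\label{main}
Let $Q\in\mod A$ be self-orthogonal with $\pd Q<\infty$. The following are equivalent.
\begin{itemize}
\item[(1)] $\gdom{Q}A\ge n$.
\item[(2)] For each $0\le d\le n$ there is a tilting module $\bT^d$ in $\Gen_d(Q)\cap\Cogen^{n-d}(Q)$ with $Q\in\Add\bT^d$ and $(\bT^d)^\perp=\cG_d$.
\item[(3)] For some $0\le d\le n$ there is a tilting module in $\Gen_d(Q)\cap\Cogen^{n-d}(Q)\cap{}^\perp Q$.
\end{itemize}
In this case $\pd\bT^d=\pd(Q\oplus A^d)$, and every tilting module $T\in\cG_d$ satisfies $T^\perp\subseteq(\bT^d)^\perp$.
\end{theorem}

The implication (3)$\Rightarrow$(1) is the following proposition. It needs no bound relating $\pd Q$, $\pd T$ and $d$.

\begin{proposition}\label{prop-add}
If $\Gen_d(Q)\cap\cC^m$ contains a tilting module $T$, then $\gdom{Q}A\ge d+m$.
\end{proposition}
\begin{proof}
Split the sequence (T3), extended by zeros, into exact sequences
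\[
0\to X^i\xrightarrow{\iota}T^i\to X^{i+1}\to0,\qquad X^0=A.
\]
All $X^i$ lie in ${}^\perp Q=\cC^0$, since this class is closed under kernels of epimorphisms. All $T^i$ lie in $\cC^m$ by Lemma \ref{lem-closure}(2). Applying Lemma \ref{lem-closure}(1) $m$ times, we get $X^i\in\cC^m$ for all $i$.

We claim that, for $i\le d$, the maps $f^0,\dots,f^{i-1}$ are injective and $A^i$ is a direct summand of $X^i$. This holds for $i=0$. Suppose it holds for some $i<d$, and choose $u\colon A^i\to X^i$ and $v\colon X^i\to A^i$ with $vu=1$.

The module $T^i$ is a summand of a direct sum of copies of $T$, and such a sum lies in $\Gen_{i+1}(Q)$. By Lemma \ref{lem-factor}, $\iota u=u'f^i$ for some $u'\colon Q^i\to T^i$. Hence $f^i$ is injective. Since $\Ext^1_A(X^{i+1},Q^i)=0$, we also have $f^iv=v'\iota$ for some $v'\colon T^i\to Q^i$. Then $v'u'f^i=f^i$, so $v'u'$ is an automorphism by minimality. Therefore the induced maps $A^{i+1}\to X^{i+1}\to A^{i+1}$ compose to an automorphism. This proves the claim.

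By Lemma \ref{lem-closure}(2), $A^d\in\cC^m$. Hence $A\in\cC^{d+m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(2)$\Rightarrow$(3) is clear, and (3)$\Rightarrow$(1) is Proposition \ref{prop-add}.

(1)$\Rightarrow$(2): The module $Q\oplus A^d$ is finitely generated of finite projective dimension. By Propositions \ref{prop-known}(2) and \ref{prop-perp}(1), there is a tilting module $\bT^d$ with
\[
(\bT^d)^\perp=(Q\oplus A^d)^\perp=\cG_d.
\]
In particular $\bT^d\in\cG_d$ and $\pd\bT^d=\pd(Q\oplus A^d)$. We have $Q\in\cG_d\cap{}^\perp\cG_d=\Add\bT^d$. By Proposition \ref{prop-perp}(2), $Q\oplus K_{n-d}\in\cG_d$, and so
\[
\bT^d\in{}^\perp(Q\oplus K_{n-d})=\cC^{n-d}.
\]
The last assertion is Proposition \ref{prop-known}(1) with $M=Q\oplus A^d$.
\end{proof}

\section{Finitely generated tilting modules and Auslander--Gorenstein pairs}
We now study when $\bT^d$ is equivalent to a finitely generated module, and when it is determined by its projective dimension.

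\begin{theorem}\label{thm-fg}
Assume $p:=\pd Q<\infty$ and $\gdom{Q}A\ge n$.
\begin{itemize}
\item[(1)] If one of $\bT^0,\dots,\bT^n$ can be chosen finitely generated, then all of them can.
\item[(2)] If $p\le n$, the following are equivalent.
\begin{itemize}
\item[(a)] $\pd A^n\le n$.
\item[(b)] For each $p\le d\le n$, $Q\oplus A^d$ is tilting of projective dimension at most $d$.
\item[(c)] For some $p\le d\le n$, there is a tilting module $T\in\Gen_d(Q)\cap{}^\perp Q$ with $\pd T\le d$.
\end{itemize}
Any $T$ as in \textup{(c)} is equivalent to $\bT^d$ and to $Q\oplus A^d$.
\item[(3)] If $p\le1$ or $\fin A\le n$, then $p\le n$ and \textup{(a)} holds. Hence every $\bT^d$ can be chosen finitely generated.
\end{itemize}
\end{theorem}

For injective $Q$, the implication (a)$\Rightarrow$(b) is essentially \cite[Theorem 3.4]{IZ}. The uniqueness argument below follows \cite{AT,CP}, and the proof of (1) is a mutation as in \cite[Proposition 3.5]{AT}.

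\begin{proof}
(1) Let $d<n$. We consider two cases, each giving an exact sequence $0\to T\to Q'\to T'\to0$ in $\mod A$.
\begin{itemize}
\item[(i)] $T=\bT^d$ is finitely generated. As $T\in\cC^{n-d}$, we take a left $\add Q$-approximation.
\item[(ii)] $T'=\bT^{d+1}$ is finitely generated. We take a right $\add Q$-approximation.
\end{itemize}
In both cases $T,T'\in Q^\perp\cap{}^\perp Q$, and $\Ext^j_A(T',T')\cong\Ext_A^j(T,T)$ for $j\ge1$ by \eqref{shift}. The modules $U=Q\oplus T$ and $U'=Q\oplus T'$ generate the same thick subcategory. So both are tilting by Proposition \ref{prop-known}(3).

In case (i) we have $U'\in\cG_{d+1}$, so $U'^\perp\subseteq\cG_{d+1}$ by Theorem \ref{main}. The reverse inclusion follows from \eqref{shift} and $\cG_d=T^\perp$.

In case (ii), let $Y\in Q^\perp$. Its cosyzygy $\Omega^{-1}Y$ lies in $Q^\perp$, and for $j\ge1$
\[
\Ext^j_A(T,Y)\cong\Ext^j_A(T',\Omega^{-1}Y),\qquad
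\Ext^j_A(A^d,Y)\cong\Ext^j_A(A^{d+1},\Omega^{-1}Y).
\]
Thus $Y\in U^\perp$ if and only if $\Omega^{-1}Y\in\cG_{d+1}$, if and only if $Y\in\cG_d$.

(2) The sequences $0\to A^i\to Q^i\to A^{i+1}\to0$ give
\begin{equation}\label{pd}
\pd A^{i+1}\le\max\{p,\pd A^i+1\},\qquad \pd A^i\le\max\{p,\pd A^{i+1}-1\}.
\end{equation}

(a)$\Rightarrow$(b): By \eqref{pd}, $M=Q\oplus A^d$ has $\pd M\le d$. As $M\in{}^\perp Q$, we get $\Ext^j_A(M,A^d)\cong\Ext_A^{j+d}(M,A)=0$ for $j\ge1$. So $M$ is self-orthogonal, and $0\to A\to Q^0\to\cdots\to Q^{d-1}\to A^d\to0$ gives (T3).

(b)$\Rightarrow$(c): The module $M$ lies in $M^\perp=\cG_d$.

(c)$\Rightarrow$(a): Since $p\le d$, we have $T\in\cG_d$, so $T^\perp\subseteq\cG_d$ by Theorem \ref{main}. The reverse inclusion is \eqref{shift2}. Thus $T^\perp=(Q\oplus A^d)^\perp$ and $\pd A^d\le d$. Now \eqref{pd} gives (a). This also proves the last assertion of (2).

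(3) If $p\le1$, use \eqref{pd}. If $\fin A\le n$, use that $Q$ and $A^n$ have finite projective dimension.
\end{proof}

\begin{remark}
Let $I$ be injective with $\pd I\le1$. Every module generated by $I$ lies in $I^\perp$. It follows that the finitely generated modules in $\Gen_d(I)$ and $\Cogen^m(I)$ are those in $\Fac_d(I)$ and $\Sub^m(I)$. For $1\le d\le\min\{\id A,n\}$ we have $\Ext_A^d(A^d,A)\ne0$. So Theorems \ref{main} and \ref{thm-fg} contain Theorem \ref{thm-AT}.
\end{remark}

Following \cite{CP}, call $(A,Q)$ a \emph{relative $n$-Auslander--Gorenstein pair} if $A$ is Iwanaga--Gorenstein and $\id A\le n\le\gdom{Q}A$. A finitely generated module is \emph{cotilting} if its Matlis dual is tilting.

\begin{corollary}\label{cor-AG}
Assume $\pd Q\le d\le n-\id Q$. The following are equivalent.
\begin{itemize}
\item[(1)] $(A,Q)$ is a relative $n$-Auslander--Gorenstein pair.
\item[(2)] $\Gen_d(Q)\cap\Cogen^{n-d}(Q)$ contains a finitely generated tilting and cotilting module $T$ with $\pd T\le d$ and $\id T\le n-d$.
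\end{itemize}
In this case $\add T=\add(Q\oplus A^d)$.
\end{corollary}

For related statements, including the cases $\pd Q\le1$, $\id Q\le1$ and $\gl A<\infty$, see \cite[Sections 4 and 6]{CP}.

\begin{proof}
(1)$\Rightarrow$(2): We have $\fin A\le\id A\le n$. By Theorems \ref{main} and \ref{thm-fg}, $T=Q\oplus A^d$ is a tilting module in the required class with $\pd T\le d$. The inequalities $\id A^{i+1}\le\max\{\id Q,\id A^i-1\}$ give $\id T\le n-d$. Since $A$ and $\kD A$ generate the same thick subcategory, $T$ is cotilting.

(2)$\Rightarrow$(1): As $\id Q\le n-d$, we have $T\in{}^\perp Q$. Theorem \ref{main} gives $\gdom{Q}A\ge n$, and Theorem \ref{thm-fg}(2) gives $\add T=\add(Q\oplus A^d)$. So $A$ has a coresolution of length at most $d$ by modules of injective dimension at most $n-d$. Hence $\id A\le n$. Finally, $\kD A$ has a finite $\add T$-resolution, so $\pd\kD A<\infty$.
\end{proof}

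\section{Injective modules of projective dimension two}
This section shows that the results above are sharp. Algebras are finite dimensional over a field $k$, and $\otimes$ means $\otimes_k$. We write $P(i)$, $I(i)$ and $S(i)$ for the projective, injective and simple modules at a vertex $i$.

Our first example shows that the bound $\fin A\le n$ cannot be relaxed in Theorem \ref{thm-fg}(3)'s assertion that (a) holds. It also shows that $\Gen_d$ cannot be replaced by $\Fac_d$ in Theorem \ref{main}.

\begin{example}
Let $n\ge2$. Let $A$ be the radical square zero algebra of the quiver $n\to n-1\to\cdots\to1\to a\to b$ with one more arrow $1\to c$. Then $\gl A=\pd S(n)=n+1$. Let $I$ be the sum of the indecomposable injectives other than $I(n)=S(n)$. Its non-projective summands are $I(a)$ and $I(c)$, of projective dimensions $1$ and $2$.

The non-injective indecomposable projectives are $S(b)$, $S(c)$ and $P(1)$. We have $\Omega^{-1}S(b)=S(a)$. Each of $S(a)$, $S(c)$, $P(1)$ has cosyzygy $S(1)$, and $\Omega^{-1}S(j)=S(j+1)$ for $1\le j<n$. Hence $\gdom{I}A=n$ and $\pd A^n=n+1$, so the conditions of Theorem \ref{thm-fg}(2) fail.

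On the other hand, the minimal injective coresolution of $S(b)$ shows that the tilting module $\kD A$ lies in $\Fac_{n+1}(I)$, although $\gdom{I}A<n+1$.
\end{example}

\subsection{Finite relative dominant dimension}

\begin{theorem}\label{thm-finite}
For each $n\ge2$ there are an algebra $A$ and an injective module $I$ with $\pd I=2$ and $\gdom{I}A\ge n$ such that $\Gen_d(I)\cap\Cogen^{n-d}(I)$ contains no finitely generated tilting module for any $2\le d\le n$.
\end{theorem}

The construction starts from the algebra of Igusa--Smal{\o}--Todorov \cite{IST} and a one-point extension, in the spirit of Rickard--Schofield's module without complement \cite{RS}. We attach a chain with radical square zero to raise the dominant dimension. Such chains are also used in \cite{CT}.

Let $E$ have arrows $\alpha,\beta\colon2\to1$ and $\gamma\colon1\to2$, with relations $\alpha\gamma=\gamma\alpha=\gamma\beta=0$. Then $e_1E$ has basis $e_1,\gamma$, and $e_2E$ has basis $e_2,\alpha,\beta,\beta\gamma$. Left multiplication by $\beta$ gives an exact sequence
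\[
0\to e_1E\to e_2E\to X\to0,\qquad\pd X=1.
\]
Each of the modules $Y=e_1E,\ e_2E,\ X$ satisfies $\dim Ye_1=\dim Ye_2$.

Put $W=E\oplus S(1)\oplus S(2)$, a submodule of a projective module. Any submodule of a finitely generated projective module is the direct sum of a projective module and a module killed by $\alpha$ and $\beta$. The latter is a sum of copies of $e_1E$, $S(1)$ and $S(2)$. Thus $\add W$ is closed under submodules, and $H=\End_E(W)$ has global dimension at most two. Let $e\in H$ be the projection onto $E$, so that $eHe=E$ and $He=W$.

Let $A$ be the trivial extension of $H^n\times E\times k$ by the bimodule $H^{n-1}\oplus W\oplus X$, arranged so that an $A$-module consists of the following data:
\begin{itemize}
\item $H$-modules $Y_n,\dots,Y_1$, an $E$-module $Y_0$ and a vector space $Y_\omega$;
\item $H$-linear maps $Y_n\to\cdots\to Y_1$ and an $E$-linear map $Y_1e\to Y_0$, with consecutive composites zero;
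\item an $E$-linear map $Y_\omega\otimes X\to Y_0$.
\end{itemize}
Write $Y\langle i\rangle$ for $Y$ placed in position $i$. For an $H$-module $Y$ and $1\le i\le n$, let $Y^{(i)}$ have $Y$ in position $i$ and $Y$ in position $i-1$ (or $Ye$ if $i=1$), joined by the identity. The functors $(-)^{(i)}$ and $(-)\langle0\rangle$ are exact and left adjoint to evaluation at $i$ and $0$. So they preserve projectives.

The module $A$ is the sum of the $H^{(i)}$, of $E\langle0\rangle$, and of a module $P(\omega)$ with an exact sequence
\[
0\to X\langle0\rangle\to P(\omega)\to S(\omega)\to0.
\]
For each $H$-module $Y$ there is an exact sequence
\begin{equation}\label{tail}
0\to(Ye)\langle0\rangle\to Y^{(1)}\to\cdots\to Y^{(n)}\to Y\langle n\rangle\to0.
\end{equation}
Let $I$ be the sum of the injective hulls of the simple modules that are not in position $n$.

\begin{lemma}\label{lem-finite}
We have $\pd I=2$ and $\gdom{I}A\ge n$.
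\end{lemma}
\begin{proof}
The module $S(\omega)$ is injective of projective dimension two. The injectives belonging to a position $1\le i<n$ are the summands of $(\kD H)^{(i+1)}$. Those belonging to position $0$ are the summands of an extension of $S(\omega)^2$ by $(\kD W)^{(1)}$. Since $\gl H\le2$, we get $\pd I=2$.

It remains to show that $\Ext_A^j(Y\langle n\rangle,A)=0$ for $j<n$ and all $Y\in\mod H$. By induction on $j$, using a surjection from a free module onto $Y$, it suffices to treat $Y=H$. By \eqref{tail}, for $j<n$ the group $\Ext^j_A(H\langle n\rangle,P)$ is the cohomology at $P_{n-j}$ of
\[
0\to P_n\to\cdots\to P_1\to\Hom_E(W,P_0).
\]
For $P=H^{(i)}$ this complex consists of a single isomorphism. For $P=E\langle0\rangle$ and $P=P(\omega)$ we have $P_1=\dots=P_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
Apply $\Hom_E(W,-)$ to $e_1E\to e_2E$. This gives an exact sequence $0\to e_1H\to e_2H\to Z_0\to0$ with $Z_0e=X$. Put $Z=Z_0\langle n\rangle$. In \eqref{tail} for $Y=Z_0$, all terms except $Z$ have projective dimension at most one. Hence $\pd Z\le n+1$, and for $Y\in\mod A$
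\[
\chi(Y):=\sum_{j\ge0}(-1)^j\dim\Ext^j_A(Z,Y)=\sum_{i=0}^n(-1)^{n-i}(\dim Y_ie_2-\dim Y_ie_1).
\]
For $Y=H^{(i)}$ the two possibly non-zero terms cancel. For $Y=E\langle0\rangle$ and $Y=P(\omega)$ every term is zero. The same holds for their direct summands. Therefore $\chi(Y)=0$ whenever $\pd Y<\infty$.

Suppose that $T\in\Gen_d(I)\cap\Cogen^{n-d}(I)$ is a finitely generated tilting module, where $2\le d\le n$. We have $\Ext^j_A(Z,\Add I)=0$ for all $j\ge0$. So $T\in\Cogen^{n-d}(I)$ gives $\Ext^j_A(Z,T)=0$ for $j<n-d$.

Since $d\ge\pd I$, we have $T\in\cG_d$. Thus there is $T'\in I^\perp$ with $\Ext^j_A(Z,T)\cong\Ext_A^{j+d}(Z,T')$ for all $j$. If $j>n-d$, then by \eqref{tail} this group is a quotient of
\[
\Ext_A^{j+d-n}(X\langle0\rangle,T')\cong\Ext_A^{j+d-n+1}(S(\omega),T')=0.
\]
So only $\Ext^{n-d}_A(Z,T)$ can be non-zero, and it vanishes as well because $\chi(T)=0$. By (T3), $\Ext^j_A(Z,A)=0$ for all $j\ge0$. This is false for $j=\pd Z$.
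\end{proof}

\subsection{Infinite relative dominant dimension}
Theorem \ref{thm-finite} leaves open whether a stronger lower bound on $\gdom{I}A$ would produce finitely generated tilting modules. The next result shows that no bound does.

\begin{theorem}\label{thm-infinite}
There are an algebra $A$ and an injective module $I$ with $\pd I=2$ and $\gdom{I}A=\infty$ such that $I$ is not a direct summand of any finitely generated tilting module. In particular, $\Fac_d(I)$ contains no finitely generated tilting module for any $d\ge2$.
\end{theorem}

Thus $I$ is a Wakamatsu tilting module of finite projective dimension with no finitely generated complement. The counterexample to the Wakamatsu tilting conjecture in \cite{O} is projective, so it does have a complement.

Let $k$ be an algebraic closure of the rational function field in three variables over $\mathbb F_2$. We use two known results.
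\begin{itemize}
\item[(A)] (\cite[Theorem 1.1]{O}) There is a symmetric $k$-algebra $\Lambda$ with a non-projective self-orthogonal module $M\in\mod\Lambda$. Here we have extended scalars to $k$. Passing to a summand, we take $M$ indecomposable.
\item[(B)] (\cite[Proposition 1.4 and Remark 1.5]{LZ}) Let $C$ have arrows $x_1,y_1\colon1\to2$ and $x_2,y_2\colon2\to3$, with relations $x_1x_2=y_1y_2=0$. The complex $e_3C\xrightarrow{y_2}e_2C\xrightarrow{y_1}e_1C$ resolves a uniserial module $X$, and $X$ is not a direct summand of any silting object of $\Kb(\proj C)$.
\end{itemize}
Recall that $T$ is \emph{silting} if it generates $\Kb(\proj C)$ as a thick subcategory and $\Hom(T,T[j])=0$ for $j>0$. The resolution in (B) shows that $\RHom_C(X,X)=k$.

Put $G=\Lambda\oplus M$ and $B=\End_\Lambda(G)$, and let $e\in B$ be the projection onto $\Lambda$. Then $Be=G$ and $eB\cong\kD G$. The algebra $\overline B=B/BeB$ is local with residue field $k$; let $\Sigma$ be its simple module. Since $G$ is self-orthogonal, $G\Lo_\Lambda\kD G\cong\kD\RHom_\Lambda(G,G)=\kD B$. Hence
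\[
N:=Be\otimes_\Lambda eB\cong Be\Lo_\Lambda eB\cong\kD B
\]
as bimodules. From $\Sigma e=0$ we get $\Sigma\Lo_BN=0$, and by duality $\RHom_B(\Sigma,B)=0$. The multiplication $\phi\colon N\to B$ is bijective on $eN$ and on $Ne$.

Let $\Gamma$ be obtained from $C$ by adding arrows $3\xrightarrow{z}4\xrightarrow{u}5\xrightarrow{v}1$ and relations $x_2z=zu=uv=vx_1=0$. Its maximal paths are $x_1y_2z$, $vy_1x_2$ and $u$. It is gentle, hence Iwanaga--Gorenstein \cite{GR}. The module $Y=y_1\Gamma$ has a resolution $0\to P(3)\to P(2)\to Y\to0$, and
\[
\Omega I(1)\cong\Omega I(4)\cong Y,\quad\Omega I(2)\cong P(2)\oplus Y,\quad\Omega I(3)\cong P(3)\oplus Y,\quad I(5)\cong P(4).
\]
So $\pd\kD\Gamma\le2$.

Write $\Gamma=\Gamma_0\ltimes V$, where $V$ is spanned by $z,\ y_2z,\ x_1y_2z$ and $\Gamma_0$ by the remaining paths. As a left $\Gamma_0$-module, $V=\kD X$. As a right $\Gamma_0$-module, $V=S(4)^3$, which is injective since no arrow of $\Gamma_0$ ends at $4$. Also $e_j\Gamma_0=e_jC$ for $j\le3$, and
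\[
C':=(1-e_5)\Gamma_0(1-e_5)=C\times k.
\]
We abbreviate $e\otimes1$ and $1\otimes e_j$ to $e$ and $e_j$, and define
\begin{gather*}
R=B\otimes\Gamma_0,\qquad\tA=R\ltimes(N\otimes V),\qquad\varepsilon=1-(1-e)e_5,\\
A=\varepsilon\tA\varepsilon,\qquad J=\kD(Ae),\qquad I=J\oplus\kD(Ae_4).
\end{gather*}
The map $\phi$ induces an algebra homomorphism $\tA\to B\otimes\Gamma$, which identifies $\tA e$ with $Be\otimes\Gamma$ and $e\tA$ with $eB\otimes\Gamma$.

\begin{lemma}\label{lem-I}
\begin{itemize}
\item[(1)] $\pd J\le2$, and $J$ and $eA$ generate the same thick subcategory of the derived category.
\item[(2)] There is an exact sequence $0\to e_3A\xrightarrow{y_2}e_2A\xrightarrow{y_1}e_1A\to\kD(Ae_4)\to0$.
\item[(3)] $\pd I=2$ and $\gdom{I}A=\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The exact functor $(eB\otimes-)\varepsilon\colon\mod\Gamma\to\mod A$ sends $\Gamma$ to $eA$. It sends $\kD\Gamma$ to $J$, since $eB\cong\kD(Be)$. Now use that $\Gamma$ is Iwanaga--Gorenstein with $\pd\kD\Gamma\le2$.

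(2) Put $F=N\otimes V$. Then $\tA e_4=(B\otimes e_4)\oplus F$, and $\kD F\cong B\otimes X$ as right $R$-modules. The inclusion $\kD F\to\kD(\tA e_4)$ induces a map
\[
\kD F\Lo_R\tA=\kD F\oplus(\kD F\Lo_RF)\longrightarrow\kD F\oplus\kD B=\kD(\tA e_4).
\]
Its second component is dual to the map $B\to\RHom_{R^{\mathrm{op}}}(F,F)$ given by right multiplication. This is an isomorphism, because $N\cong\kD B$ and $\RHom_C(X,X)=k$. So the resolution of $X$ induces a projective resolution of $\kD(\tA e_4)$. Multiplying it by $\varepsilon$ gives the claim.

(3) The resolution in (2) is minimal, so $\pd I=2$. The simple $\tA$-modules killed by both $e$ and $e_4$ are the modules $L=\Sigma\otimes S(j)$ with $j\ne4$. Since $\Sigma\Lo_BN=0$, we have $L\Lo_R\tA\cong L$. Therefore
\[
\RHom_{\tA}(L,\tA)\cong\RHom_R(L,B\otimes\Gamma_0)\oplus\RHom_R(L,N\otimes V).
\]
By the K\"unneth formula both summands vanish, as $\RHom_B(\Sigma,B)=0$ and $\RHom_{\Gamma_0}(S(j),V)=0$. So the minimal injective coresolution of $\tA$ has all terms in $\add\kD(\tA e\oplus\tA e_4)$. Multiplying by $\varepsilon$ gives an $\add I$-coresolution of $\tA\varepsilon$, of which $A$ is a direct summand.
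\end{proof}

\begin{lemma}\label{lem-U}
We have $A/AeA=\overline B\otimes C'$, so that $C'$ is a factor algebra of $A$. Let $U$ be the cone of the multiplication $Ae\Lo_{eAe}eA\to A$. Then $U$ has cohomology only in degrees $-1$ and $0$, and $H^0(U)=A/AeA$. Both cohomology bimodules have finite filtrations with all factors isomorphic to $C'$.
\end{lemma}
\begin{proof}
We have
\[
\tA e\Lo_{e\tA e}e\tA=(Be\otimes\Gamma)\Lo_{\Lambda\otimes\Gamma}(eB\otimes\Gamma)=N\otimes\Gamma.
\]
The multiplication map to $\tA$ is $\phi\otimes1$ on $N\otimes\Gamma_0$ and the identity on $N\otimes V$. Its kernel is $\ker\phi\otimes\Gamma_0$ and its cokernel is $\overline B\otimes\Gamma_0$. Both are killed by $e$ on either side. Multiplying by $\varepsilon$ on both sides gives $H^{-1}(U)=\ker\phi\otimes C'$ and $H^0(U)=\overline B\otimes C'$. Finally, every finite dimensional $\overline B$-bimodule is filtered by copies of $k$.
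\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-infinite}]
Suppose that $T$ is a finitely generated tilting module with $I\in\add T$. Taking successive right $\add J$-approximations of kernels, we obtain a complex
\[
K=(\cdots\to J_1\to J_0\to T),\qquad J_i\in\add J,
\]
with $T$ in degree $0$ and $\Hom_A(J,K)$ acyclic. Its terms lie in $\add T$ and $\pd T<\infty$. Hence $\RHom_A(J,K)=0$, and $\RHom_A(T,K)$ has no cohomology in positive degrees.

By Lemma \ref{lem-I}(1), $Ke$ is acyclic, so $K\cong K\Lo_AU$. Since $eU$ is acyclic, the same lemma gives $J\Lo_AU=0$, so $K\Lo_AU\cong T\Lo_AU$. For a complex $L$ of $A$-bimodules put
\[
\Phi(L)=\RHom_A(T,T\Lo_AL).
\]
We have shown that $H^j\Phi(U)=0$ for $j>0$.

Let $\overline T=T\Lo_AC'$. It generates $\Kb(\proj C')$, and $\Phi(C')\cong\RHom_{C'}(\overline T,\overline T)$. Let $t$ be the largest integer with $H^t\Phi(C')\ne0$. Complete the composite $U\to H^0(U)\to C'$ to a triangle $L\to U\to C'\to L[1]$. By Lemma \ref{lem-U} and its proof, $L$ has cohomology only in degrees $-1$ and $0$, filtered by copies of $C'$. Hence $H^{t+1}\Phi(L)=0$, and $H^t\Phi(U)\to H^t\Phi(C')$ is surjective. Therefore $t\le0$, and $\overline T$ is silting.

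By Lemma \ref{lem-I}(2), $X\cong\kD(Ae_4)\Lo_AC'$ lies in $\add\overline T$. So the component of $\overline T$ over the factor $C$ of $C'$ contradicts (B). This proves the first assertion.

Finally, let $T\in\Fac_d(I)$ be a finitely generated tilting module with $d\ge2$. Dimension shifting gives $\Ext^{>0}_A(I,T)=0$. Then $I\oplus T$ is tilting, which we have just excluded.
\end{proof}

\end{document}
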